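\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\real}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\prob}{\mathrm{Prob}}
\newcommand{\dtr}{d_{\mathrm{tr}}}
\newcommand{\dT}{d_{\mathrm{T}}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}

\title{Sample complexity of tomography for finite mixtures of
bosonic Gaussian states when the energy is unrestricted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study tomography of mixtures of $k$ Gaussian states of $m$ bosonic
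modes. We prove that $O(km^2\eps^{-2}\log(2km/\eps))$ copies suffice to
learn such a mixture within trace distance $\eps$, with no condition on
the energy, squeezing, weights or separation of the components, and that
$\Omega(km^2\eps^{-2})$ copies are necessary.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider a source of single-mode light which emits one of two squeezed
states without telling us which. Its state is
$$
 \rho=(1-\alpha)\rho_1+\alpha\rho_2 ,
$$
where $\rho_j$ is the vacuum squeezed by a factor $e^{s_j}$ along a
direction $\vartheta_j$. We receive $N$ copies of $\rho$ and wish to
describe it within trace distance $\eps$. Only five numbers are unknown,
so one expects $N$ to be of order $\eps^{-2}$. However, $s_1$ and $s_2$
can be arbitrarily large. States with very different squeezing are almost
orthogonal, and so no finite list of candidates approximates the family.
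Moreover a measurement tuned to one component may be badly tuned to the
other.

Suppose more generally that there are $k$ Gaussian components on $m$
modes. If every component is known to have energy at most $E$, there is a
finite list of candidates, whose size has logarithm
$O(km^2\log(2kmE/\eps))$. The hypothesis selection theorem of B\u{a}descu
and O'Donnell (2024) then learns $\rho$ from a number of copies which is
roughly the cube of this quantity times $\eps^{-2}$. This requires
knowledge of $E$, and the bound diverges with $E$. Two questions arise. Is
there a bound which is polynomial in $k$ and $m$ and does not involve $E$
at all? If so, is it essentially the number of parameters divided by
$\eps^2$?

For classical Gaussian mixtures both questions were answered affirmatively
by Ashtiani et al.\ (2020). Their method tries every way of selecting,
from the sample, a few points for each component. This cannot be done with
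quantum samples, because a measurement consumes the copies on which it
acts. If we commit to a single guess that $n$ given copies come from a
component of weight $w$, we are right only with probability $w^n$.

For quantum states the case $k=1$ has been settled recently. Mele et al.\
(2024) gave a bound polynomial in $m$ and $E$, and Bittel et al.\ (2025)
reduced the dependence on $E$ to essentially $\log\log E$. Chen et al.\
(2026a) proved a lower bound of order $m^2/\eps^2$, and Chen et al.\
(2026b) attained it with no energy constraint. See also Chen et al.\
(2026c) and Rubin (2026). Mele et al.\ (2024) also asked which classes of
non-Gaussian states can be learned from few copies. They treated states
prepared with $t$ non-Gaussian gates, under an energy constraint and at a
cost exponential in $t$. Swain et al.\ (2026) treat approximately Gaussian
mixed states. Mixtures of Gaussian states are a basic non-Gaussian class,
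but for $k\ge2$ we know of no earlier polynomial bound which is free of
the energy.

We answer both questions affirmatively. The optimal number of copies is
$km^2/\eps^2$, up to one logarithmic factor, for all $k$ and $m$ and all
$\eps$ below an absolute constant. In our proof the selection of copies
for each component is never actually tried. It serves only to bound a
quantum conditional entropy, and an entropy inequality then supplies the
measurement.

Section \ref{sec:prelim} collects definitions and known results. Section
\ref{sec:main} states the upper bound, Theorem \ref{thm:main}, and proves
the lower bound. Section \ref{sec:discussion} discusses the method and
what remains open. The upper bound is proved in Appendix \ref{sec:proof}.

\section{Preliminaries on Gaussian states, entropy and minimax estimation}
\label{sec:prelim}

A state is a positive operator of trace one on a separable Hilbert space.
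We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace norm and the
Hilbert--Schmidt norm, and put
$$
 \dtr(\rho,\sigma)=\tfrac12\|\rho-\sigma\|_1,\qquad
 F(\rho,\sigma)=\|\rho^{1/2}\sigma^{1/2}\|_1 .
$$
The fidelity $F$ is continuous in trace norm, is multiplicative under
tensor products, and does not decrease under measurements. It satisfies
$\dtr\le(1-F^2)^{1/2}$. A measurement means a positive operator valued
measure. Logarithms are natural, and $C,c$ denote positive absolute
constants which may change from line to line.

Let $R=(R_1,\dots,R_{2m})$ be the quadratures of $m$ modes, with
$[R_j,R_l]=iJ_{jl}$ for the standard symplectic matrix $J$. For
$\mu\in\real^{2m}$ and a real symmetric matrix $V$ with $V+iJ/2\ge0$, the
Gaussian state $\rho(\mu,V)$ is the state whose Wigner function is the
normal density $\cN(\mu,V)$. We use the following standard facts; see
Serafini (2017).
\begin{description}
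\item[(G1)] Measuring $v^\top R$ in $\rho(\mu,V)$ gives an outcome with
law $\cN(v^\top\mu,v^\top Vv)$. Heterodyne detection gives an outcome with
law $\cN(\mu,V+I/2)$.
\item[(G2)] If $\xi\sim\cN(\nu,\Sigma)$ with $\Sigma\ge0$, then
$\mathbb{E}\,\rho(\mu+\xi,V)=\rho(\mu+\nu,V+\Sigma)$.
\end{description}
The class studied in this paper is
$$
 \cM_{k,m}=\Bigl\{\sum_{j=1}^k w_j\,\rho(\mu_j,V_j)\ \Big|\
 w_j\ge0,\ \sum_{j=1}^k w_j=1\Bigr\}.
$$

\begin{definition}[sample complexity]
$N(k,m,\eps)$ is the least $N$ for which there is a measurement on $N$
copies, whose outcome is a description of a state $\hat\rho$, such that
$$
 \prob\bigl(\dtr(\hat\rho,\rho)\le\eps\bigr)\ge 2/3
 \qquad\text{for every }\rho\in\cM_{k,m}.
$$
\end{definition}

Entropies will be needed only in finite dimension. We write $H$ for the
von Neumann entropy, $H(L|A)=H(LA)-H(A)$, and
$I(L;B|A)=H(L|A)-H(L|AB)$. Strong subadditivity says that $I(L;B|A)\ge0$.
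If $L$ is classical, then $0\le H(L|A)\le H(L)$. See Tomamichel (2016).

We quote three theorems. The first is a special case of the general
formula for the fidelity of Gaussian states.

\begin{thm}[Banchi et al.\ (2015)]
\label{thm:BBP}
$F(\rho(\mu+\xi,V),\rho(\mu,V))=\exp(-\xi^\top V^{-1}\xi/8)$. In
particular the trace distance between these two states is at most
$\frac12(\xi^\top V^{-1}\xi)^{1/2}$.
\end{thm}

\begin{thm}[Devroye et al.\ (2018)]
\label{thm:DMR}
For positive definite $\Sigma_1$ and $\Sigma_2$,
$$
 \TV\bigl(\cN(\mu,\Sigma_1),\cN(\mu,\Sigma_2)\bigr)\ge
 \tfrac1{100}\min\bigl\{1,\
 \|\Sigma_1^{-1/2}(\Sigma_2-\Sigma_1)\Sigma_1^{-1/2}\|_2\bigr\}.
$$
\end{thm}

\begin{thm}[Fan (1953)]
\label{thm:Fan}
Let $X$ be a compact convex subset of a Hausdorff topological vector
space, and let $Y$ be a convex set. Suppose that $f:X\times Y\to\real$ is
convex and lower semicontinuous in $x$ and concave in $y$. Then
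$\min_x\sup_y f(x,y)=\sup_y\min_x f(x,y)$.
\end{thm}

\section{Main result}
\label{sec:main}

\begin{thm}
\label{thm:main}
For all $k,m\ge1$ and $0<\eps<1$,
$$
 N(k,m,\eps)\le C\,\frac{km^2}{\eps^2}\,\log\frac{2km}{\eps}.
$$
The estimate $\hat\rho$ can be taken in $\cM_{k,m}$.
\end{thm}

The components may be pure or mixed, and they may coincide or be
arbitrarily far apart. Their displacements, squeezing and temperatures are
arbitrary, and so are the weights. To raise the confidence to $1-\delta$,
repeat the measurement $O(\log(1/\delta))$ times with accuracy $\eps/3$
and return an estimate which is within $2\eps/3$ of more than half of the
estimates.

We deduce Theorem \ref{thm:main} from a statement about general families
of states. Let $\cT$ be the set of positive operators of trace at most
one.

\begin{thm}
\label{thm:general}
Let $\cG$ be a countable family of states on a separable Hilbert space
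$\cH$. Suppose that for some integer $n\ge1$ and some $h\ge0$,
\begin{equation}
\label{eq:summable}
 \sum_{\sigma'\in\cG}F(\sigma,\sigma')^n\le e^h
 \qquad\text{for every }\sigma\in\cG .
\end{equation}
Let $k\ge1$ and $0<\eps<1$. Then there is a measurement on
$$
 N\le C\,\frac{k\,\{n\log(2kn/\eps)+h\}}{\eps^2}
$$
copies, with outcome $\hat\tau\in\cT$, such that
$\mathbb{E}\|\hat\tau-\rho\|_1\le\eps$ for every mixture $\rho$ of $k$
members of $\cG$.
\end{thm}

Condition (\ref{eq:summable}) allows $\cG$ to contain infinitely many
almost orthogonal states. It asks only that the fidelity of $n$ copies
decay faster than the family grows. Both theorems are proved in Appendix
\ref{sec:proof}.

The following proposition shows that at most the logarithm can be removed
from Theorem \ref{thm:main}. For $k=1$ it is due to Chen et al.\ (2026a).
As in the classical lower bound of Ashtiani et al.\ (2020), the proof
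places $k$ hard instances far apart.

\begin{prop}
\label{prop:lower}
For all $k,m\ge1$ and $0<\eps\le1/15000$, we have
$N(k,m,\eps)\ge c\,km^2/\eps^2$.
\end{prop}

\begin{proof}
Put $q=m(2m-1)$, $\alpha=7500\eps\le1/2$ and $\lambda=\alpha/\sqrt{2q}$.
For $u\in\{\pm1\}^q$, let $\Sigma(u)$ be the symmetric $2m\times2m$ matrix
with ones on the diagonal and the entries of $\lambda u$ above it. Since
$\|\Sigma(u)-I\|_2=\alpha$, its eigenvalues lie in $[1/2,3/2]$. If $u$ and
$u'$ differ in $d$ places, then
\begin{equation}
\label{eq:frob}
 \|\Sigma(u)-\Sigma(u')\|_2=2\alpha\sqrt{d/q}.
\end{equation}
For $s=(s_1,\dots,s_k)\in\{\pm1\}^{kq}$ and a large number $\Lambda$,
define
$$
 Q_s=\frac1k\sum_{j=1}^k\cN\bigl(j\Lambda e_1,\Sigma(s_j)\bigr),\qquad
 \rho_s=\frac1k\sum_{j=1}^k\rho\bigl(j\Lambda e_1,\Sigma(s_j)+I/2\bigr).
$$
By (G2), drawing $x$ from $Q_s$ and preparing $\rho(x,I/2)$ produces a
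copy of $\rho_s$. Hence any measurement on $N$ copies of $\rho_s$ can be
simulated from $N$ samples of $Q_s$.

Heterodyne detection turns the $j$th component into a normal law with
covariance $\Sigma(s_j)+I\le\frac52I$. If $s_j$ and $s_j'$ differ in $d$
places, then by Theorem \ref{thm:DMR} and (\ref{eq:frob}) the two
resulting laws are at total variation distance at least
$\alpha d/(125q)$. As $\Lambda\to\infty$, the distance between the
heterodyne laws of $\rho_s$ and $\rho_{s'}$ tends to the average of these
$k$ distances. We can therefore fix $\Lambda$ so that, for all $s$ and
$s'$,
$$
 \dtr(\rho_s,\rho_{s'})\ge\frac{\alpha\,d_H(s,s')}{125\,kq}-\eps ,
$$
where $d_H$ is the Hamming distance. Given an estimate $\hat\rho$, let
$\hat s$ minimize $\dtr(\hat\rho,\rho_{\hat s})$. If
$\dtr(\hat\rho,\rho_s)\le\eps$, then $d_H(\hat s,s)\le kq/20$. A
successful learner thus has
\begin{equation}
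\label{eq:hamming}
 \mathbb{E}\,d_H(\hat s,s)\le\Bigl(\frac1{20}+\frac13\Bigr)kq<0.45\,kq
 \qquad\text{for every }s .
\end{equation}

If $s$ and $s'$ differ in one place, then by convexity and (\ref{eq:frob})
the Kullback--Leibler divergence between $Q_s$ and $Q_{s'}$ is at most
$C\alpha^2/(kq)$. Suppose that $N\le c\,kq/\alpha^2$ with $c$ small. By
Pinsker's inequality the laws of $N$ samples are then within total
variation distance $1/10$. Assouad's lemma (Tsybakov (2009), Theorem 2.12)
gives
$\max_s\mathbb{E}\,d_H(\hat s,s)\ge\frac12(1-\frac1{10})kq$, which
contradicts (\ref{eq:hamming}). Since $q\ge m^2$, the proposition follows.
\end{proof}

\section{Some discussions}
\label{sec:discussion}

The proof of Theorem \ref{thm:general} starts from an arbitrary prior on
the mixtures. The entropy of this prior may be as large as we like, since
the energy is unrestricted. We show that the entropy of a good
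approximation of $\rho$, conditional on a first batch of
\emph{unmeasured} copies, is bounded independently of the prior. The
reason is that one could name $n$ copies from each important component at
a cost of $O(kn\log N)$ nats. This is the compression idea of Ashtiani et
al.\ (2020) in entropic form. By the chain rule, some later copy adds
little information, and Lemma \ref{lem:key} converts this fact into an
accurate measurement.

The passage through a minimax theorem and an information bound is used by
Chen et al.\ (2026d, Appendix A) to select the best of finitely many
observables. Related work on dimension-free shadow tomography includes
Jeronimo et al.\ (2026) and Grewal et al.\ (2026). Those results concern
finite lists. Lemma \ref{lem:key} belongs to the line of recoverability
inequalities which begins with Fawzi and Renner (2015). Its first step is
the interpolation argument of Wilde (2015), Junge et al.\ (2018) and
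Sutter et al.\ (2017), applied to a Hilbert--Schmidt distance of the kind
considered by Carlen and Vershynina (2020). The measurement it produces is
a rotated version of the square-root measurement analyzed by Barnum and
Knill (2002).

Several matters remain open. Our upper and lower bounds differ by the
factor $\log(2km/\eps)$, which for $k=1$ is known to be unnecessary (Chen
et al.\ (2026b)). We assume that $\rho$ belongs to $\cM_{k,m}$, whereas
the classical theorem also covers distributions which are only close to a
mixture. Finally, our measurement is collective and comes from an
existence theorem, and we make no claim about its computational cost. Some
complexity of the measurement is unavoidable already for $k=1$. Gaussian
measurements need $\Omega(\log\log E)$ copies (Chen et al.\ (2026c)), and
single-copy measurements need $\Omega(m^3/\eps^2)$ copies (Chen et al.\
(2026e)).

\appendix
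\section{Appendix: Proof of the upper bound}
\label{sec:proof}

We proceed by successive reductions. Lemmas
\ref{lem:continuity}--\ref{lem:net} reduce Theorem \ref{thm:main} to
Theorem \ref{thm:general}. We then reduce Theorem \ref{thm:general} to a
finite-dimensional Bayes problem, which is solved by Lemmas
\ref{lem:fidelity-entropy}--\ref{lem:key}.

To the Gaussian state $\sigma=\rho(\mu,V)$ we attach the positive definite
matrix
$$
 P_\sigma=\begin{pmatrix}V+\mu\mu^\top&\mu\\ \mu^\top&1\end{pmatrix}.
$$
Its quadratic form at $(v,y)\in\real^{2m}\times\real$ equals
$v^\top Vv+(v^\top\mu+y)^2$. By (G1) this is the second moment of the
observable $v^\top R+y$. We compare Gaussian states in the Thompson metric
$$
 \dT(\sigma,\sigma')=\min\{r\ge0\mid
 e^{-r}P_\sigma\le P_{\sigma'}\le e^rP_\sigma\}.
$$

\begin{lem}
\label{lem:continuity}
If $\dT(\sigma,\sigma')\le r\le1$, then
$\dtr(\sigma,\sigma')\le4\sqrt{mr}$.
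\end{lem}

\begin{proof}
Write $\sigma=\rho(\mu,V)$, $\sigma'=\rho(\mu',V')$ and
$\Delta=\mu-\mu'$. Evaluating the quadratic forms at $y=-v^\top\mu$ and at
$y=-v^\top\mu'$ gives
$$
 V'+\Delta\Delta^\top\le e^rV,\qquad V+\Delta\Delta^\top\le e^rV' .
$$
Put $W=e^rV$, so that $W\ge V'$. By (G2),
$\rho(\mu,W)=\mathbb{E}\,\rho(\mu'+\xi,V')$ with
$\xi\sim\cN(\Delta,W-V')$. We have
$$
 \mathbb{E}\,\xi\xi^\top=\Delta\Delta^\top+e^rV-V'\le(e^{2r}-1)V',
$$
and so $\mathbb{E}\,\xi^\top V'^{-1}\xi\le2m(e^{2r}-1)\le16mr$. Theorem
\ref{thm:BBP} and convexity give
$\dtr(\rho(\mu,W),\sigma')\le2\sqrt{mr}$. The same argument with
$\xi\sim\cN(0,W-V)$ gives $\dtr(\rho(\mu,W),\sigma)\le2\sqrt{mr}$.
\end{proof}

\begin{lem}
\label{lem:decay}
For any two Gaussian states,
$F(\sigma,\sigma')\le3\exp(-\dT(\sigma,\sigma')/6)$.
\end{lem}

\begin{proof}
We first note that a nondegenerate normal variable $Y$ with
$\mathbb{E}Y^2=s^2$ satisfies
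\begin{equation}
\label{eq:smallball}
 \prob(|Y|\le T)\le3T/s .
\end{equation}
Indeed, we may assume that $T<s/3$. If the variance is at least $s^2/2$,
the density is at most $1/(\sqrt\pi s)$. Otherwise the mean is at distance
at least $s/3$ from $[-T,T]$. A normal density at distance $d$ from its
mean is at most $1/(d\sqrt{2\pi e})$, so the density on $[-T,T]$ is at
most $3/(4s)$. In both cases (\ref{eq:smallball}) follows.

Let $r=\dT(\sigma,\sigma')>0$. After exchanging the states if necessary,
there is an observable $Y=v^\top R+y$ whose second moment is $1$ in
$\sigma$ and $e^r$ in $\sigma'$. Necessarily $v\ne0$. Measure $Y$ and
record whether $|Y|\le T$, where $T=e^{r/6}$. By monotonicity of the
fidelity, Chebyshev's inequality and (\ref{eq:smallball}),
$$
 F(\sigma,\sigma')
 \le\prob_\sigma(|Y|>T)^{1/2}+\prob_{\sigma'}(|Y|\le T)^{1/2}
 \le(1+\sqrt3)\,e^{-r/6}. \qedhere
$$
\end{proof}

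Let $p=(2m+1)(m+1)\le6m^2$ be the dimension of the space of real symmetric
matrices of order $2m+1$.

\begin{lem}
\label{lem:net}
Let $0<r_0\le1$. There is a countable family $\cG$ of Gaussian states such
that every Gaussian state is within trace distance $4\sqrt{mr_0}$ of a
member of $\cG$, and (\ref{eq:summable}) holds with
$$
 n=36p,\qquad h=p\,\{32+\log(1/r_0)\}.
$$
\end{lem}

\begin{proof}
Let $\cG$ be a maximal family of Gaussian states whose pairwise Thompson
distances exceed $r_0$. The approximation property follows from maximality
and Lemma \ref{lem:continuity}.

Fix $\sigma\in\cG$ and an integer $D\ge1$. For the members $\sigma'$ with
$\dT(\sigma,\sigma')\le D$, the matrices
$P_\sigma^{-1/2}P_{\sigma'}P_\sigma^{-1/2}$ lie between $e^{-D}I$ and
$e^DI$. If two of them were within $r_0e^{-D}$ in operator norm, each
would be at most $1+r_0$ times the other, contrary to the choice of $\cG$.
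Comparison of volumes in dimension $p$ therefore gives
$$
 \#\{\sigma'\in\cG\mid\dT(\sigma,\sigma')\le D\}\le(3e^{2D}/r_0)^p .
$$
In particular $\cG$ is countable. If $D\ge16$ and
$D-1<\dT(\sigma,\sigma')\le D$, then Lemma \ref{lem:decay} gives
$F(\sigma,\sigma')\le e^{-D/12}$. Hence
$$
 \sum_{\sigma'\in\cG}F(\sigma,\sigma')^{36p}
 \le\Bigl(\frac{3e^{30}}{r_0}\Bigr)^p
 +\sum_{D\ge16}\Bigl(\frac{3e^{2D}}{r_0}\Bigr)^pe^{-3pD}
 \le2\Bigl(\frac{3e^{30}}{r_0}\Bigr)^p\le e^h. \qedhere
$$
\end{proof}

We now derive Theorem \ref{thm:main} from Theorem \ref{thm:general}. Put
$x=C_1km/\eps$ and $r_0=x^{-8}$, where $C_1\ge2$ is an absolute constant
to be chosen. Apply Theorem \ref{thm:general}, with accuracy $\eps/10$, to
the family of Lemma \ref{lem:net}. The number of copies satisfies
$$
 N\le Ckm^2\eps^{-2}\log x\le Cx^2\log x ,
$$
where $C$ does not depend on $C_1$. Given $\rho\in\cM_{k,m}$, replace each
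component by a nearby member of $\cG$, and call the result $\tilde\rho$.
Then $\dtr(\rho,\tilde\rho)\le4\sqrt{mr_0}\le4x^{-3}$. We choose $C_1$ so
large that
$$
 N\dtr(\rho,\tilde\rho)\le1/100,\qquad\dtr(\rho,\tilde\rho)\le\eps/20 .
$$
On copies of $\tilde\rho$, Markov's inequality gives
$\|\hat\tau-\tilde\rho\|_1\le\eps/2$ with probability at least $4/5$. On
copies of $\rho$ the same event has probability at least
$4/5-1/100>2/3$, and it implies $\|\hat\tau-\rho\|_1\le0.6\eps$. Fix a
dense sequence in $\cM_{k,m}$. Let $\hat\rho$ be its first term with
$\|\hat\rho-\hat\tau\|_1\le\eps$, or the vacuum if there is no such term.
On the above event $\dtr(\hat\rho,\rho)\le\eps$. Thus it suffices to prove
Theorem \ref{thm:general}.

\bigskip
From now on $\cG,n,h,k,\eps$ are as in Theorem \ref{thm:general}. Define
\begin{gather*}
 \gamma=(\eps/14)^2,\qquad N_0=\lceil kn/\gamma\rceil,\\
 H_0=k\,\bigl\{\log(N_0^n+1)+\log(k/\gamma+1)+h+1\bigr\},\qquad
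 N=N_0+\lceil H_0/\gamma\rceil .
\end{gather*}
This $N$ obeys the bound stated in the theorem.

Give $\cT$ the weak$^*$ topology, regarding the trace class as the dual of
the compact operators. Then $\cT$ is compact and metrizable, and
$\tau\mapsto\|\tau-\rho\|_1$ is bounded and lower semicontinuous.
Measurements on $\cH^{\otimes N}$ with outcomes in $\cT$ correspond to
positive unital maps from $C(\cT)$ to the bounded operators on
$\cH^{\otimes N}$. These maps form a convex set which is compact for
pointwise weak$^*$ convergence. For fixed $\rho$, the risk
$\mathbb{E}\|\hat\tau-\rho\|_1$ is an affine function of the map. It is
lower semicontinuous, because the loss is an increasing limit of
continuous functions. Apply Theorem \ref{thm:Fan} with $Y$ the set of
finitely supported priors on the mixtures of $k$ members of $\cG$. It
follows that it suffices to prove
\begin{equation}
\label{eq:bayes}
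 \inf_{\text{measurements}}\mathbb{E}\|\hat\tau-\rho\|_1\le\eps
\end{equation}
when $\rho=\sum_{j=1}^kw_j\sigma_j$ is drawn from a fixed finitely
supported prior.

Only finitely many members of $\cG$ occur in this prior. Approximate them
in trace norm by positive definite states on a common finite-dimensional
subspace of $\cH$. If the approximation is close enough, this finite
family satisfies (\ref{eq:summable}) with $h+1$ in place of $h$. A
measurement on copies of the subspace extends to $\cH^{\otimes N}$, and
the change in its risk tends to zero with the approximation error,
uniformly in the measurement. Hence it suffices to prove (\ref{eq:bayes})
when $\cH$ is finite-dimensional, $\cG$ is finite and consists of positive
definite states, and (\ref{eq:summable}) holds with $h+1$. We assume this
for the rest of the proof.

Denote the copies by $A_1,\dots,A_N$, and write $A_{\le s}$ for the first
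$s$ of them. We may imagine that the first $N_0$ copies are prepared as
follows. Given $(w_j,\sigma_j)_{j\le k}$, draw independent indices
$Z_1,\dots,Z_{N_0}$ with law $(w_j)$, and put $A_s$ in the state
$\sigma_{Z_s}$. The remaining copies are prepared independently in the
state $\rho$.

Call $j$ \emph{seen} if it occurs at least $n$ times among
$Z_1,\dots,Z_{N_0}$. For seen $j$, let $S_j$ be the set of the first $n$
positions at which it occurs, and put $G_j=\sigma_j$. For other $j$, put
$S_j=\emptyset$ and $G_j=0$. Let $\bar w_j$ be $w_j$ rounded down to a
multiple of $\gamma/k$. Define the classical random variable
$$
 L=(S_j,\bar w_j,G_j)_{j\le k}
 \qquad\text{and the operator}\qquad
 \tau_L=\sum_{j=1}^k\bar w_jG_j .
$$
The learner does not observe $L$. We show first that $\tau_L$ is close to
$\rho$.

\begin{lem}
\label{lem:approx}
We have $0\le\tau_L\le\rho$ and
$\mathbb{E}\|\rho-\tau_L\|_1=\mathbb{E}(1-\tr\tau_L)\le2\gamma$.
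\end{lem}

\begin{proof}
The operator inequalities are clear, and rounding removes weight at most
$\gamma$. The expected weight of the unseen components is the probability
that a further index $Z_{N_0+1}$ is unseen. In that case its value occurs
at most $n$ times among $Z_1,\dots,Z_{N_0+1}$. At most $kn$ of the $N_0+1$
positions carry a value with this property. By exchangeability the
probability is at most $kn/(N_0+1)\le\gamma$.
\end{proof}

Next we bound the entropy of $L$ given the first batch. The following
lemma is a form of the standard comparison with the conditional R\'enyi
entropy of order $1/2$; see Tomamichel (2016).

\begin{lem}
\label{lem:fidelity-entropy}
Suppose that $X$ takes finitely many values, and that the system $A$ is in
the state $\omega_x$ when $X=x$. Whatever the law of $X$,
$$
 H(X|A)\le\log\max_x\sum_yF(\omega_x,\omega_y).
$$
\end{lem}

\begin{proof}
Let $\pi_x=\prob(X=x)$,
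$\omega=\sum_x\pi_x|x\rangle\langle x|\otimes\omega_x$ and
$\bar\omega=\sum_x\pi_x\omega_x$. The relative entropy satisfies
$D(\omega\|\omega')\ge-2\log\tr(\omega^{1/2}\omega'^{1/2})$ for positive
$\omega'$, by Jensen's inequality. Together with the Cauchy--Schwarz
inequality this gives
\begin{align*}
 H(X|A)=-D(\omega\|I\otimes\bar\omega)
 &\le2\log\tr\Bigl(\sum_x\sqrt{\pi_x}\,\omega_x^{1/2}\,
   \bar\omega^{1/2}\Bigr)\\
 &\le\log\sum_{x,y}\sqrt{\pi_x\pi_y}\,
   \tr(\omega_x^{1/2}\omega_y^{1/2}).
\end{align*}
Now use $\tr(\omega_x^{1/2}\omega_y^{1/2})\le F(\omega_x,\omega_y)$ and
$\sqrt{\pi_x\pi_y}\le(\pi_x+\pi_y)/2$.
\end{proof}

\begin{lem}
\label{lem:cmi}
There is an $s$ with $N_0\le s<N$ such that
$I(L;A_{s+1}|A_{\le s})\le\gamma$.
\end{lem}

\begin{proof}
Write $S=(S_j)_{j\le k}$ and $\bar w=(\bar w_j)_{j\le k}$. By the chain
rule and strong subadditivity,
$$
 H(L|A_{\le N_0})\le H(S)+H(\bar w)+\sum_{j=1}^kH(G_j|S,A_{\le N_0}).
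$$
Each $S_j$ takes at most $N_0^n+1$ values, and each $\bar w_j$ at most
$k/\gamma+1$ values. Now condition on a value of $S$. If $S_j=\emptyset$,
then $G_j$ is constant. Otherwise, given also $G_j=\sigma$, the copies with
positions in $S_j$ are in the state $\sigma^{\otimes n}$. Discarding the
other copies does not decrease the conditional entropy. Lemma
\ref{lem:fidelity-entropy} and (\ref{eq:summable}) therefore give
$H(G_j|S,A_{\le N_0})\le h+1$. Thus $H(L|A_{\le N_0})\le H_0$, and
$$
 \sum_{s=N_0}^{N-1}I(L;A_{s+1}|A_{\le s})
 =H(L|A_{\le N_0})-H(L|A_{\le N})\le H_0 .
$$
The sum has at least $H_0/\gamma$ terms, so one of them is at most
$\gamma$.
\end{proof}

It remains to turn small conditional mutual information into a
measurement. This is the central step of the proof.

\begin{lem}
\label{lem:key}
Let $A$ and $B$ be finite-dimensional systems. Let $b_\ell$ be finitely
many positive definite operators on $AB$ with $\sum_\ell\tr b_\ell=1$, and
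put $a_\ell=\tr_Bb_\ell$. Let $\kappa=I(L;B|A)$ in the state
$\sum_\ell|\ell\rangle\langle\ell|\otimes b_\ell$. Let $\tau_\ell$ be
positive operators on $B$ of trace at most one, and put
$$
 \eta=\sum_\ell\|b_\ell-a_\ell\otimes\tau_\ell\|_1 .
$$
Then there is a measurement $(M_j)$ on $A$ such that
$$
 \sum_{\ell,j}\tr(a_\ell M_j)\,\|\tau_\ell-\tau_j\|_1^2
 \le48\,(\kappa+\eta).
$$
\end{lem}

\begin{proof}
Put $a=\sum_\ell a_\ell$ and $b=\sum_\ell b_\ell$. Operators on $A$ act as
the identity on $B$, and we use the convention $0^z=0$ for
$\operatorname{Re}z>0$. Let
$$
 \beta(t)=\frac{\pi}{2(\cosh\pi t+1)},\qquad t\in\real .
$$
This is an even probability density with variance $1/3$.

\emph{Step 1.} The function
$$
 \varphi(z)=\sum_\ell\tr\bigl(b_\ell^{1-z}a_\ell^{z}a^{-z}b^{z}\bigr)
$$
is entire, and it is bounded on the strip
$0\le\operatorname{Re}z\le1/2$. We have $\varphi(0)=1$ and
$$
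 \varphi'(0)=\sum_\ell\tr b_\ell
 (-\log b_\ell+\log a_\ell-\log a+\log b)=-\kappa .
$$
Let $u=1-\operatorname{Re}\varphi$. On the line $\operatorname{Re}z=0$,
each term of $\varphi$ is the trace of $b_\ell$ times a unitary. Hence
$|\varphi|\le1$ and $u\ge0$ there.

In what follows $z=(1+it)/2$, so that $\bar z=1-z$. We have
$\sum_\ell\|b_\ell^z\|_2^2=1$ and
$$
 \sum_\ell\|a_\ell^za^{-z}b^z\|_2^2
 =\tr\bigl(b^{\bar z}a^{-\bar z}\,a\,a^{-z}b^z\bigr)=1 .
$$
The Hilbert--Schmidt inner product of these two families is $\varphi(z)$.
Therefore
\begin{equation}
\label{eq:norm-u}
 \sum_\ell\|b_\ell^z-a_\ell^za^{-z}b^z\|_2^2=2u(z).
\end{equation}
Apply the Poisson formula for the strip to the bounded harmonic function
$u$, and drop the nonnegative contribution of the line
$\operatorname{Re}z=0$. For $0<\theta<1$ this gives
$$
 u(\theta/2)\ge\int_\real
 \frac{\sin\pi\theta}{2(\cosh\pi t+\cos\pi\theta)}\,
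 u\Bigl(\frac{1+it}2\Bigr)\,dt .
$$
Divide by $\theta$ and let $\theta\downarrow0$. The left side tends to
$\kappa/2$. Fatou's lemma and (\ref{eq:norm-u}) yield
\begin{equation}
\label{eq:step1}
 \int_\real\beta(t)\sum_\ell\|b_\ell^z-a_\ell^za^{-z}b^z\|_2^2\,dt
 \le\kappa .
\end{equation}

\emph{Step 2.} We replace $b_\ell$ by $a_\ell\otimes\tau_\ell$ in
(\ref{eq:step1}). The function $y\mapsto y^{1+it}$ has Lipschitz constant
$(1+t^2)^{1/2}$ on $[0,\infty)$. For positive operators $X$ and $Y$,
expansion in their two eigenbases gives the first inequality below, and
the second is that of Powers and St{\o}rmer (1970):
$$
 \|X^z-Y^z\|_2^2\le(1+t^2)\|X^{1/2}-Y^{1/2}\|_2^2\le(1+t^2)\|X-Y\|_1 .
$$
Define
$$
 E_\ell(t)=a_\ell^{1/2}\otimes\tau_\ell^z-a_\ell^{1/2}a^{-z}b^z,\qquad
 e(t)=\sum_\ell\|E_\ell(t)\|_2^2 .
$$
Multiplying $E_\ell(t)$ on the left by the unitary $a_\ell^{it/2}$ gives
$(a_\ell\otimes\tau_\ell)^z-a_\ell^za^{-z}b^z$. Hence by
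(\ref{eq:step1}),
\begin{equation}
\label{eq:step2}
 \int_\real\beta(t)e(t)\,dt
 \le2\kappa+2\eta\int_\real(1+t^2)\beta(t)\,dt
 =2\kappa+\tfrac83\eta .
\end{equation}

\emph{Step 3.} The operators $M_j(t)=a^{-z}a_ja^{-\bar z}$ are positive
and sum to the identity. Put $K_{\ell j}(t)=a_\ell^{1/2}a^{-z}a_j^{1/2}$,
so that $\|K_{\ell j}(t)\|_2^2=\tr(a_\ell M_j(t))$. Define
$$
 Q_{\ell j}(t)=E_\ell(t)\,a^{-z}a_j^{1/2}
 =K_{\ell j}(t)\otimes\tau_\ell^z
  -a_\ell^{1/2}a^{-z}b^za^{-z}a_j^{1/2}.
$$
Since $\sum_jM_j(t)=I$, we have
$\sum_{\ell,j}\|Q_{\ell j}(t)\|_2^2=e(t)$. Replacing $t$ by $-t$ replaces
$z$ by $\bar z$, and taking the adjoint changes it back. Thus
$$
 Q_{j\ell}(-t)^*=K_{\ell j}(t)\otimes\tau_j^z
  -a_\ell^{1/2}a^{-z}b^za^{-z}a_j^{1/2}.
$$
The last terms of the two displays are equal, so
$$
 K_{\ell j}(t)\otimes(\tau_\ell^z-\tau_j^z)
 =Q_{\ell j}(t)-Q_{j\ell}(-t)^* .
$$
Taking squared norms and summing, we obtain
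\begin{equation}
\label{eq:step3}
 \sum_{\ell,j}\tr(a_\ell M_j(t))\,\|\tau_\ell^z-\tau_j^z\|_2^2
 \le2e(t)+2e(-t).
\end{equation}
Because $\tau_\ell=\tau_\ell^z(\tau_\ell^z)^*$ and
$\|\tau_\ell^z\|_2\le1$, the Cauchy--Schwarz inequality gives
$\|\tau_\ell-\tau_j\|_1\le2\|\tau_\ell^z-\tau_j^z\|_2$. Finally put
$M_j=\int\beta(t)M_j(t)\,dt$. By (\ref{eq:step2}) and (\ref{eq:step3}),
$$
 \sum_{\ell,j}\tr(a_\ell M_j)\,\|\tau_\ell-\tau_j\|_1^2
 \le16\int_\real\beta(t)e(t)\,dt\le48\,(\kappa+\eta). \qedhere
$$
\end{proof}

We can now prove (\ref{eq:bayes}). Take $s$ from Lemma \ref{lem:cmi}, and
put $A=A_{\le s}$ and $B=A_{s+1}$. For each value $\ell$ of $L$ with
positive probability, let $b_\ell$ be $\prob(L=\ell)$ times the
conditional state of $AB$ given $L=\ell$. It is positive definite, since
it is a positive combination of products of members of $\cG$.

Given the mixture and the indices $Z_1,\dots,Z_{N_0}$, the variable $L$ is
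determined. The copy $B$ is then independent of $A$ and is in the state
$\rho\ge\tau_L$. Averaging gives $b_\ell\ge a_\ell\otimes\tau_\ell$. Hence
by Lemma \ref{lem:approx},
$$
 \eta=\sum_\ell\tr(b_\ell-a_\ell\otimes\tau_\ell)
 =\mathbb{E}(1-\tr\tau_L)\le2\gamma .
$$
Apply the measurement of Lemma \ref{lem:key} to $A$, call its outcome
$\hat L$, and return $\hat\tau=\tau_{\hat L}$. The joint law of
$(L,\hat L)$ is $\tr(a_\ell M_j)$, and $\kappa\le\gamma$. Therefore
$\mathbb{E}\|\tau_L-\hat\tau\|_1^2\le144\gamma$, and
$$
 \mathbb{E}\|\hat\tau-\rho\|_1
 \le\mathbb{E}\|\hat\tau-\tau_L\|_1+\mathbb{E}\|\tau_L-\rho\|_1
 \le12\sqrt\gamma+2\gamma\le\eps .
$$
This establishes (\ref{eq:bayes}), and with it Theorems \ref{thm:general}
and \ref{thm:main}. \qed

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Ashtiani, H., Ben-David, S., Harvey, N.~J.~A., Liaw, C., Mehrabian, A.\
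and Plan, Y.\ (2020). Near-optimal sample complexity bounds for robust
learning of Gaussian mixtures via compression schemes. \emph{J.\ ACM} 67.

B\u{a}descu, C.\ and O'Donnell, R.\ (2024). Improved quantum data
analysis. \emph{TheoretiCS} 3. arXiv:2011.10908.

Banchi, L., Braunstein, S.~L.\ and Pirandola, S.\ (2015). Quantum fidelity
for arbitrary Gaussian states. \emph{Phys.\ Rev.\ Lett.} 115, 260501.

Barnum, H.\ and Knill, E.\ (2002). Reversing quantum dynamics with
near-optimal quantum and classical fidelity. \emph{J.\ Math.\ Phys.} 43.

Bittel, L., Mele, F.~A., Eisert, J.\ and Mele, A.~A.\ (2025).
Energy-independent tomography of Gaussian states. arXiv:2508.14979.

Carlen, E.~A.\ and Vershynina, A.\ (2020). Recovery map stability for the
data processing inequality. \emph{J.\ Phys.\ A} 53.

Chen, Senrui, Mele, F.~A., Fanizza, M., Li, A., Mann, Z., Huang, H.-Y.,
Chen, Y.\ and Preskill, J.\ (2026a). What resources are needed for optimal
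learning of bosonic Gaussian states? arXiv:2603.18136.

Chen, Senrui, Fanizza, M., Girardi, F., Lami, L., Mele, F.~A., Walter, M.\
and Witteveen, F.\ (2026b). Optimal tomography of bosonic and fermionic
Gaussian states. arXiv:2607.11847.

Chen, Sitan, Gong, W., Ye, Q.\ and Zhang, Z.\ (2026c). The log log jam in
Gaussian state tomography. arXiv:2607.12983.

Chen, Sitan, O'Donnell, R., Pelecanos, A.\ and Wright, J.\ (2026d). Online
shadow tomography matching the classical bounds. arXiv:2607.29686.

Chen, Senrui, Mele, A.~A., Mele, F.~A.\ and Preskill, J.\ (2026e). When
are bosonic Gaussian states classical to learn? arXiv:2609.26705.

Devroye, L., Mehrabian, A.\ and Reddad, T.\ (2018). The total variation
distance between high-dimensional Gaussians with the same mean.
arXiv:1810.08693.

Fan, K.\ (1953). Minimax theorems. \emph{Proc.\ Nat.\ Acad.\ Sci.\ USA}
39, 42--47.

Fawzi, O.\ and Renner, R.\ (2015). Quantum conditional mutual information
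and approximate Markov chains. \emph{Comm.\ Math.\ Phys.} 340.

Grewal, S., Pelecanos, A., Spilecki, J., Tang, E.\ and Wright, J.\ (2026).
Pretty good shadow tomography. arXiv:2610.06781.

Jeronimo, F.~G., Huang, Q.\ and Liu, L.\ (2026). Dimension-free
polylogarithmic quantum shadow tomography. arXiv:2608.06345.

Junge, M., Renner, R., Sutter, D., Wilde, M.~M.\ and Winter, A.\ (2018).
Universal recovery maps and approximate sufficiency of quantum relative
entropy. \emph{Ann.\ Henri Poincar\'e} 19.

Mele, F.~A., Mele, A.~A., Bittel, L., Eisert, J., Giovannetti, V., Lami,
L., Leone, L.\ and Oliviero, S.~F.~E.\ (2024). Learning quantum states of
continuous variable systems. arXiv:2405.01431.

Powers, R.~T.\ and St{\o}rmer, E.\ (1970). Free states of the canonical
anticommutation relations. \emph{Comm.\ Math.\ Phys.} 16, 1--33.

Rubin, R.\ (2026). Sample complexity of learning fermionic and bosonic
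Gaussian states with single-copy and entangled measurements.
arXiv:2611.13428.

Serafini, A.\ (2017). \emph{Quantum Continuous Variables}. CRC Press.

Sutter, D., Berta, M.\ and Tomamichel, M.\ (2017). Multivariate trace
inequalities. \emph{Comm.\ Math.\ Phys.} 352.

Swain, S.~N., Ralph, T.~C., Eisert, J.\ and Walk, N.\ (2026). Tomography
of approximately Gaussian mixed states. arXiv:2611.09322.

Tomamichel, M.\ (2016). \emph{Quantum Information Processing with Finite
Resources}. Springer.

Tsybakov, A.~B.\ (2009). \emph{Introduction to Nonparametric Estimation}.
Springer.

Wilde, M.~M.\ (2015). Recoverability in quantum information theory.
\emph{Proc.\ R.\ Soc.\ A} 471.

\endgroup
\end{document}
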